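\documentclass[onecolumn,amsmath,amssymb,pra,a4paper]{revtex4}

\begin{document}

\title{Multipath interference of every order in $N$-slit experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved from Maxwell's equations that the $N$-slit interference term of a thin, perfectly conducting screen is nonzero for every $N\ge3$, every arrangement of the slits and both polarizations, except at isolated wavelengths. Its leading short-wavelength form is derived with an explicit error bound. Relative to the central intensity it is of order $\lambda^{3/2}$ for every $N$, with coefficients that are probabilities for the zeros of a Brownian bridge. For three slits, the upper bound obtained earlier from looped paths is exceeded in one polarization and has the wrong dependence on the slit dimensions in the other. For thick absorbing plates, interference of every order is shown to be nonzero for almost all wavelengths and permittivities.
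\end{abstract}

\maketitle

\section{Introduction}

Consider a screen with slits labeled by $[N]=\{1,\ldots,N\}$. Let $\psi(\theta,S)$ be the far-field amplitude at the angle $\theta$ when the set of open slits is $S$, and let $I(\theta,S)=|\psi(\theta,S)|^2$. Multi-slit tests of Born's rule~\cite{SORK94,SINH10} rely on the working hypothesis (WH)
\begin{equation}
\psi(\theta,S)=\sum_{j\in S}\psi(\theta,\{j\}).
\label{wh}
\end{equation}
The $N$-slit interference term and its normalized version are
\begin{equation}
\Delta_N(\theta)=\sum_{S\subseteq[N]}(-1)^{N-|S|}I(\theta,S),\qquad
\Sigma_N(\theta)=\frac{\Delta_N(\theta)}{I(0,[N])}.
\label{delta}
\end{equation}
The WH implies $\Delta_N=0$ for all $N\ge3$.

De Raedt, Michielsen and Hess~\cite{RAED12} pointed out that Eq.~(\ref{wh}) adds solutions of different boundary value problems. They found $\Delta_3\ne0$ by solving Maxwell's equations numerically for particular devices. The effect has since been observed with plasmonic slits~\cite{MAGA16} and with microwaves~\cite{RENG18}. Its size is usually estimated by adding looped paths that visit two slits~\cite{YABU86,SAWA14}. For three slits of width $w$ and center spacing $d$, with $d\gg w\gg\lambda$, Sinha, Vijay and Sinha~\cite{SINH15} obtained in this way a formula for $\Sigma_3$ and the bound
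\begin{equation}
|\Sigma_3|\lesssim 0.03\,\frac{\lambda^{3/2}}{w\,d^{1/2}}.
\label{svs}
\end{equation}
Their calculation is intended for both light and matter waves. It uses free scalar propagators and a Kirchhoff-type absorbing screen, and it does not control the difference from a solution of the wave equation with boundary conditions.

The aim of this paper is to replace these simulations and estimates by proofs that cover all $N$. Section~\ref{solution} solves Maxwell's equations for a thin conducting screen by a geometrically convergent series. Section~\ref{accuracy} extracts the leading term of $\Delta_N$, bounds the error and shows that the leading term cannot vanish identically. Section~\ref{three} compares the three-slit case with Eq.~(\ref{svs}). Section~\ref{thick} treats thick absorbing plates.

Two of the ideas used here are old. Expanding in successive edge diffractions goes back to Schwarzschild~\cite{SCHW02} and was developed for two strips by Shanin~\cite{SHAN03}; rigorous bounds on the edge waves of collinear screens are given in Ref.~\onlinecite{HEWE15}. Path integrals and probabilities were used for diffraction along shadow boundaries by Lee~\cite{LEE78} and Boersma~\cite{BOER78}. To our knowledge, the results on $\Delta_N$ are new.

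\section{Solution of Maxwell's equations for $N$ slits}\label{solution}

\subsection{Thin conducting screen}

A perfect conductor fills the plane $z=0$, except for slits $a_j<x<b_j$ that are infinitely long in the $y$-direction. Here $a_1<b_1<\cdots<a_N<b_N$, and $w_j=b_j-a_j$. The incident wave is $e^{ikz-i\omega t}$, with $k=2\pi/\lambda$. Until further notice we set $k=1$. Let $\ell$ be the smallest of the widths $w_j$ and gaps $a_{j+1}-b_j$.

There are two polarizations, which we label by $\nu=\pm1/2$.
\begin{itemize}
\item $E$-polarization ($\nu=1/2$): $u=E_y$ vanishes on the screen. This is also the Schr\"odinger problem for an impenetrable screen.
\item $H$-polarization ($\nu=-1/2$): $u=H_y$, and $\partial_zu$ vanishes on the screen. This is the polarization simulated in Ref.~\onlinecite{RAED12}.
\end{itemize}
Write $\hat f(\xi)=\int f(x)e^{-i\xi x}dx$. Powers of $1\pm\xi$ are defined with arguments in $(-\pi/2,3\pi/2)$, so the cuts are $\xi=\pm(1+it)$, $t\ge0$. The symbol $\gamma=(1-\xi)^{1/2}(1+\xi)^{1/2}$ also denotes the corresponding Fourier multiplier. Put $\mathcal Pf=(2\pi)^{-1}\int\hat f\,e^{i\xi x+i\gamma|z|}d\xi$.

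For $E$-polarization the field is $\mathcal Pf$ in $z>0$ and $e^{iz}-e^{-iz}+\mathcal Pf$ in $z<0$. For $H$-polarization it is $\mathcal P\gamma^{-1}f$ in $z>0$ and $e^{iz}+e^{-iz}-\mathcal P\gamma^{-1}f$ in $z<0$. Let $A$ be the union of the open slits. Continuity of $u$ and $\partial_zu$ across $A$, the boundary condition and local finiteness of the energy become
\begin{equation}
\gamma^{2\nu}f=1\ \text{ on }A,\qquad \operatorname{supp}f\subseteq\overline A,\qquad f\in H^\nu(\mathbb R),
\label{aperture}
\end{equation}
where $H^\nu$ is the Sobolev space. We use the following known fact~\cite{CHAN15}: at every wave number, $\gamma^{2\nu}$ is an isomorphism from $\{f\in H^\nu(\mathbb R):\operatorname{supp}f\subseteq\overline A\}$ onto $H^{-\nu}(A)$. Thus Eq.~(\ref{aperture}) has exactly one solution. Up to a factor independent of $S$ and $\theta$, the far-field amplitude is
\begin{equation}
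\psi(\theta,S)=\gamma(\xi)^{\nu+1/2}\hat f(\xi),\qquad \xi=\sin\theta,\quad|\theta|<\pi/2.
\label{far}
\end{equation}

For the estimates below we assume $N\ge3$ and $\ell\ge N^2$, and we write
\begin{equation}
\delta=\ell^{-1/2}\le1/N,\qquad C=(1-|\sin\theta|)^{-3/2}.
\end{equation}

\subsection{Decomposition into edge waves}

Fix a configuration with $n\ge1$ open slits, whose edges are $x_1<\cdots<x_{2n}$. Interval $j$ is $(x_j,x_{j+1})$ and has length $L_j$. It is a slit for odd $j$ and metal for even $j$. The intervals $0$ and $2n$ are half-lines. Define
\begin{equation}
\sigma_j=(-1)^{j+1},\qquad\mu_j=-\nu\sigma_j,\qquad\rho_j(t)=\frac1\pi\Big(\frac t2\Big)^{\mu_j}.
\end{equation}
We call an interval \emph{free} if $\mu_j=-1/2$ and \emph{blocking} if $\mu_j=1/2$. The free intervals are the slits for $E$-polarization and the metal parts for $H$-polarization.

Let $\mathcal H_j=L^2((0,\infty),\rho_j\,dt)$, with the bilinear pairing $\langle F,G\rangle=\int FG\rho_j\,dt$. For $1\le j\le2n-1$ set
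\begin{equation}
r_j(t)=e^{i(L_j-\pi\mu_j/2)/2}\,e^{-tL_j/2}\,(1+it/2)^{-\mu_j/2},\qquad h(t)=\frac1{1+it}.
\end{equation}
For $F\in\mathcal H_j$ define
\begin{equation}
(UF)(t)=i\,\mathrm{PV}\!\int_0^\infty\frac{F(s)\rho_j(s)}{t-s}\,ds,\qquad
(RF)(t)=\int_0^\infty\frac{F(s)\rho_j(s)}{2+i(t+s)}\,ds.
\end{equation}
The waves running to the right and to the left along interval $j$ will be described by functions $X_j,Y_j\in\mathcal H_j$ that satisfy
\begin{eqnarray}
X_j&=&r_j\,\big[h+U(r_{j-1}X_{j-1})-R(r_jY_j)\big],\nonumber\\
Y_j&=&r_j\,\big[h+U(r_{j+1}Y_{j+1})-R(r_jX_j)\big],
\label{chain}
\end{eqnarray}
for $1\le j\le2n-1$. Terms containing $X_0$ or $Y_{2n}$ are zero, here and below. The function $h$ describes excitation by the incident wave, $U$ describes passage over an edge, and $R$ describes reflection by an edge.

\medskip\noindent\textbf{Result 1.} \emph{The expansion of Eq.~(\ref{chain}) in powers of $R$ converges, and the exact amplitude is}
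\begin{equation}
\psi(\theta,S)=\sum_{j\in S}\phi_j+i\sum_{j=1}^{2n-1}\sigma_j\Big[e^{-i\xi x_{j+1}}\langle v_j^+r_j,X_j\rangle+e^{-i\xi x_j}\langle v_j^-r_j,Y_j\rangle\Big],
\label{exact}
\end{equation}
\emph{where}
\begin{equation}
\phi_j=\frac{e^{-i\xi a_j}\sqrt{1+2\nu\xi}-e^{-i\xi b_j}\sqrt{1-2\nu\xi}}{i\xi},\qquad
v_j^\pm(t)=\frac{\sqrt{1\pm2\mu_j\xi}}{1\mp\xi+it}.
\end{equation}
\emph{The terms with $m$ reflections contribute at most $2C\zeta^2\tau^m$ in modulus to the second sum, where $\zeta=\frac76n\sqrt\delta$ and $\tau=\frac{37}{72}n\delta\le\frac{37}{72}$.}
\medskip

The first sum in Eq.~(\ref{exact}) is additive over the slits, so every violation of the WH comes from the second. We prove convergence here and Eq.~(\ref{exact}) in the next subsection.

The main point is that $U:\mathcal H_j\to\mathcal H_{j\pm1}$ is unitary. For $g\in L^2(0,\infty)$ let
\begin{equation}
(\mathcal Cg)(t)=\int_0^\infty g(z)\cos(\sqrt t\,z)\,dz,\qquad
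(\mathcal Sg)(t)=i\sqrt{\frac2t}\int_0^\infty g(z)\sin(\sqrt t\,z)\,dz.
\end{equation}
By Plancherel's theorem, $2^{-1/4}\mathcal C$ is unitary onto the space of a free interval, and $2^{-1/4}\mathcal S$ is unitary onto that of a blocking interval. The ordinary cosine and sine transforms $g_c,g_s$ form a Hilbert pair:
\[
g_s(p)=\frac2\pi\,\mathrm{PV}\!\int_0^\infty\frac{p\,g_c(q)}{p^2-q^2}\,dq,\qquad
g_c(p)=-\frac2\pi\,\mathrm{PV}\!\int_0^\infty\frac{q\,g_s(q)}{p^2-q^2}\,dq.
\]
With $t=p^2$ and $s=q^2$ these relations read
\begin{equation}
U\mathcal C=\mathcal S,\qquad U\mathcal S=\mathcal C,
\label{UCS}
\end{equation}
which proves unitarity.

Next, $L_j\ge\ell$ and $(1+t^2/4)^{1/4}\le e^{t/4}$. Hence $|r_j|^2\le e^{-t(\ell-1/4)}$ on free intervals and $|r_j|^2\le e^{-t\ell}$ on blocking ones. In particular $|r_j|\le1$, and integration gives
\begin{equation}
\|r_j\|^2\le\sqrt{\frac{2}{\pi(\ell-1/4)}}\le\delta\quad\text{(free)},\qquad
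\|r_j\|^2\le\frac{\ell^{-3/2}}{2\sqrt{2\pi}}\le\frac{\delta^3}4\quad\text{(blocking)}.
\label{norms}
\end{equation}
There are at most $n$ bounded intervals of each kind, and $\delta\le1/3$. Therefore $\sum_j\|r_j\|\le\zeta$ and $\frac12\sum_j\|r_j\|^2\le\tau$. The kernel of $R$ is bounded by $1/2$, so
\begin{equation}
\|r_jR(r_jF)\|\le\tfrac12\|r_j\|^2\,\|F\|.
\label{Rnorm}
\end{equation}

Without $R$, Eq.~(\ref{chain}) consists of two finite recursions. Each step applies a contraction and adds a source $r_jh$, so the solution satisfies $\|X_j^{(0)}\|,\|Y_j^{(0)}\|\le\zeta$. The terms with $m+1$ reflections obey the same recursions with the sources $-r_jR(r_jY_j^{(m)})$ and $-r_jR(r_jX_j^{(m)})$. By Eq.~(\ref{Rnorm}) and induction,
\begin{equation}
\|X_j^{(m)}\|,\ \|Y_j^{(m)}\|\le\zeta\tau^m.
\end{equation}
The sums over $m$ thus converge and solve Eq.~(\ref{chain}). Since $|v_j^\pm|\le C$, the bound $2C\zeta^2\tau^m$ follows from the Cauchy--Schwarz inequality.

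\subsection{Verification of the boundary conditions}

For the edges $j=1,\ldots,2n$ define
\begin{equation}
\eta_j(\xi)=\frac1\xi+\Big\langle r_{j-1}X_{j-1},\frac1{1-\xi+it}\Big\rangle-\Big\langle r_jY_j,\frac1{1+\xi+it}\Big\rangle.
\label{eta}
\end{equation}
For the intervals $j=0,\ldots,2n$ define
\begin{equation}
G_j(\xi)=-i\sigma_j\Big[e^{-i\xi x_j}(1-\xi)^{\mu_j}\eta_j(\xi)-e^{-i\xi x_{j+1}}(1+\xi)^{\mu_j}\eta_{j+1}(\xi)\Big],
\end{equation}
omitting the terms with $\eta_0$ and $\eta_{2n+1}$. Comparing the coefficients of each $\eta_j$ shows that
\begin{equation}
\hat f:=\sum_{j\ \rm odd}G_j\qquad\text{satisfies}\qquad\gamma^{2\nu}\hat f=\sum_{j\ \rm even}G_j.
\label{sumG}
\end{equation}
The poles at $\xi=0$ cancel in both sums.

Let $\Gamma$ be the real axis indented below $0$, and let $g_j(x)=(2\pi)^{-1}\int_\Gamma G_je^{i\xi x}d\xi$, understood as a distribution. We show that
\begin{equation}
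\operatorname{supp}g_j\subseteq[x_j,x_{j+1}]\quad(1\le j\le2n-1),\qquad g_0=1\ \text{ for }x>x_1,\qquad g_{2n}=0\ \text{ for }x<x_{2n}.
\label{support}
\end{equation}

For arbitrary $X$'s and $Y$'s in their respective spaces, and for $y>0$,
\begin{eqnarray}
\frac1{2\pi i}\int_\Gamma e^{i\xi y}(1+\xi)^{\mu_j}\eta_{j+1}\,d\xi&=&1-\int_0^\infty(2+it)^{\mu_j}\rho_jr_jX_j\,e^{(i-t)y}dt,\label{cont1}\\
\frac1{2\pi i}\int_\Gamma e^{i\xi y}(1-\xi)^{\mu_j}\eta_j\,d\xi&=&1-\frac{e^{-i\pi\mu_j/2}}{\pi}\int_0^\infty t^{\mu_j}M_j\,e^{(i-t)y}dt,\label{cont2}
\end{eqnarray}
where $M_j=h+U(r_{j-1}X_{j-1})-R(r_jY_j)$.

To see this, first take the $X$'s and $Y$'s smooth and compactly supported in $(0,\infty)$. Then $\eta_j=O(1/|\xi|)$, and Jordan's lemma lets us close the contour in the upper half-plane. The pole at $0$ gives the terms $1$. Equation~(\ref{cont1}) follows by taking the residue at $\xi=1+it$ under the $t$-integral. In Eq.~(\ref{cont2}), the factor $(1-\xi)^{\mu_j}$ equals $e^{-i\pi\mu_j/2}t^{\mu_j}$ on the left bank of the cut and minus this on the right bank. The two boundary values of $\eta_j$ therefore add, and by the Plemelj formula their mean is $M_j$.

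The identities extend to all $X$'s and $Y$'s by continuity. The right sides are continuous in these functions, locally uniformly in $y>0$, because $U$ is unitary and $|R(r_jY_j)|\le\frac12\|r_j\|\|Y_j\|$. For the left sides, the Cauchy--Schwarz inequality bounds the second term of Eq.~(\ref{eta}) on the real axis by
\[
\text{const}\cdot\|X_{j-1}\|\,\min\big(|1-\xi|^{(\mu_{j-1}-1)/2},\,|1-\xi|^{-1}\big),
\]
and the third term is bounded similarly. Since $\mu_{j-1}=-\mu_j$, the integrands have singularities no worse than $|1\mp\xi|^{-3/4}$ and are bounded at infinity. The left sides are therefore continuous as tempered distributions.

Now let $X,Y$ solve Eq.~(\ref{chain}), so that $X_j=r_jM_j$. The definitions give
\[
\pi^{-1}e^{-i\pi\mu_j/2}t^{\mu_j}e^{(i-t)L_j}=(2+it)^{\mu_j}\rho_jr_j^2.
\]
For $x>x_{j+1}$, Eq.~(\ref{cont2}) at $y=x-x_j$ thus equals Eq.~(\ref{cont1}) at $y=x-x_{j+1}$, and $g_j(x)=0$. Equation~(\ref{cont1}) with $j=0$ gives $g_0=1$ for $x>x_1$.

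For $x<x_j$ substitute $\xi\to-\xi$. The function $-\eta_j(-\xi)$ has the form of Eq.~(\ref{eta}) with $r_{j-1}X_{j-1}$ and $r_jY_j$ interchanged. The contour now passes above $0$, so the terms $1$ are absent. The second line of Eq.~(\ref{chain}) then gives $g_j(x)=0$, and the absence of $Y_{2n}$ gives the statement about $g_{2n}$. This proves Eq.~(\ref{support}).

By Eqs.~(\ref{sumG}) and (\ref{support}), $f$ is supported in $\overline A$ and $\gamma^{2\nu}f=1$ on $A$. Its transform is therefore entire. It is also $O(|\xi|^{-\nu-1})$ on the real axis, so $f\in H^\nu(\mathbb R)$. Hence $f$ is the solution of Eq.~(\ref{aperture}). Equation~(\ref{far}) becomes
\[
\psi=-i\sum_{j=1}^{2n}\sigma_je^{-i\xi x_j}\sqrt{1-2\mu_j\xi}\;\eta_j(\xi),
\]
and inserting Eq.~(\ref{eta}) gives Eq.~(\ref{exact}). This completes the proof of Result 1.

\section{Accuracy of the working hypothesis}\label{accuracy}

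\subsection{Leading correction to the amplitude}

A Brownian bridge on $[x,x']$ is a one-dimensional Brownian motion pinned to zero at both ends. Its ``time'' is here the coordinate along the screen. To a set $T$ of slits, with first element $p$ and last element $q$, we assign an interval $[x_T,x_T']$, a sign $\epsilon_T$ and a probability $P_T$ for the bridge on that interval.
\begin{itemize}
\item $H$-polarization, $|T|\ge2$: the interval is $[b_p,a_q]$, the sign is $\epsilon_T=(-1)^{|T|}$, and $P_T$ is the probability of a zero in each slit of $T\setminus\{p,q\}$.
\item $E$-polarization, $|T|\ge1$: the interval is $[a_p,b_q]$, the sign is $\epsilon_T=-1$, and $P_T$ is the probability of zeros in each $[a_j,b_j]$, $j\in T$, and nowhere else.
\end{itemize}
These probabilities depend only on ratios of lengths, and so not on the wavelength. With $\Lambda_T=x_T'-x_T$, put
\begin{equation}
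c_T=\epsilon_TP_T\sqrt{\frac2{\pi\Lambda_T}}\;e^{i(\Lambda_T-\pi/4)}\left[\frac{e^{-i\xi x_T}}{\sqrt{1+\xi}}+\frac{e^{-i\xi x_T'}}{\sqrt{1-\xi}}\right],
\label{cT}
\end{equation}
and let $c_T=0$ for the sets not listed.

\medskip\noindent\textbf{Result 2.} \emph{For every configuration $S$ with $n$ open slits, $\chi_S=\psi(\theta,S)-\sum_{j\in S}\phi_j$ satisfies}
\begin{equation}
|\chi_S|\le\frac{6Cn^2}{\sqrt\ell},\qquad\Big|\chi_S-\sum_{T\subseteq S}c_T\Big|\le\frac{6Cn^3}{\ell}.
\label{amp}
\end{equation}

The first bound follows from Result 1, since $2C\zeta^2/(1-\tau)\le5.6\,Cn^2\delta$. We prove the second in four steps.

\emph{Reflections.} The terms with $m\ge1$ contribute at most $2C\zeta^2\tau/(1-\tau)\le3Cn^3\delta^2$.

\emph{Waves that start or end on a blocking interval.} The part with $m=0$ contains one right-running and one left-running term for each pair of bounded intervals $j\le j'$. The right-running term is
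\begin{equation}
i\sigma_{j'}e^{-i\xi x_{j'+1}}\big\langle v_{j'}^+r_{j'},\ (r_{j'}Ur_{j'-1})\cdots(r_{j+1}Ur_j)\,r_jh\big\rangle,
\label{term}
\end{equation}
and the left-running one is its mirror image. Each has modulus at most $C\|r_j\|\|r_{j'}\|$. At most $n^2$ pairs have exactly one blocking end, and at most $n^2$ have two. By Eq.~(\ref{norms}), these pairs together contribute at most $Cn^2(\delta^2+\delta^3/2)\le\frac76Cn^2\delta^2$.

\emph{Simplification of the other terms.} Let $j$ and $j'$ be free. In Eq.~(\ref{term}) replace $h$ by $1$, $v^+$ by $v^+(0)=(1-\xi)^{-1/2}$, and each $r$ by the function $r^0$ obtained by dropping the factor $(1+it/2)^{-\mu/2}$. That factor differs from $1$ by at most $t/8$. Each of the at most $4(n-1)$ multipliers inside the parentheses therefore changes in operator norm by at most $\sup_t(t/8)e^{-t\ell/2}\le\delta^2/10$.

For the two end vectors we use $|h-1|\le t$, $|v^+-v^+(0)|\le Ct$ and $\|te^{-t\ell/2}\|^2=\frac34\sqrt{2/\pi}\,\delta^5$. These give
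\[
\|r_jh-r_j^0\|\le\tfrac98\|te^{-t\ell/2}\|\le\delta^{5/2},\qquad
\|v^+r_{j'}-v^+(0)r_{j'}^0\|\le C\delta^{5/2}.
\]
Replacing the factors one at a time changes Eq.~(\ref{term}) by at most $C\delta^3[2+0.4(n-1)]\le2Cn\delta^3$. There are at most $2n^2$ such terms, counting both directions, so the total change is at most $\frac43Cn^3\delta^2$. The errors of the first three steps add up to less than $6Cn^3\delta^2$.

\emph{Evaluation.} Let $\Lambda=x_{j'+1}-x_j$. We have $\sigma_{j'}=2\nu$ and $\mu_j+\cdots+\mu_{j'}=-1/2$, so the simplified term is
\begin{equation}
-2\nu\,e^{i(\Lambda-\pi/4)}\,\frac{e^{-i\xi x_{j'+1}}}{\sqrt{1-\xi}}\;\big\langle1,\ e^{-tL_{j'}}Ue^{-tL_{j'-1}}\cdots Ue^{-tL_j}\big\rangle.
\label{heat}
\end{equation}
Multiplication by $e^{-tL}$ evolves the heat equation $\partial_xg=\partial_z^2g$ on $z>0$ for a time $L$. The boundary $z=0$ is reflecting in the representation $\mathcal C$ and absorbing in the representation $\mathcal S$. By Eq.~(\ref{UCS}), $U$ changes the representation and leaves $g$ unchanged. The initial function $e^{-tL_j}$ is the transform $\mathcal C$ of $(\pi L_j)^{-1/2}e^{-z^2/4L_j}$, the density of reflected Brownian motion started at $0$.

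The second entry of the pairing in Eq.~(\ref{heat}) is therefore $\mathcal Cg$, where $g$ is the density at time $\Lambda$ of reflected Brownian motion that is killed if it touches $0$ during a blocking interval. Fourier inversion gives $\langle1,\mathcal Cg\rangle=\sqrt2\,g(0)$. Without killing, $g(0)$ would be $(\pi\Lambda)^{-1/2}$. Conditioning on the end point yields
\begin{equation}
\langle1,\mathcal Cg\rangle=\sqrt{\frac2{\pi\Lambda}}\;\mathrm{Prob}\big(\text{the bridge on }[x_j,x_{j'+1}]\text{ has no zero in a blocking interval}\big).
\label{prob}
\end{equation}
By time reversal, the left-running term contains the same probability.

For $H$-polarization, $[x_j,x_{j'+1}]=[b_p,a_q]$ with $p<q$ in $S$, and the bridge must have no zero in an open slit. By inclusion--exclusion this has probability $\sum_T(-1)^{|T|}P_T$, summed over all $T\subseteq S$ with first element $p$ and last element $q$. For $E$-polarization, $[x_j,x_{j'+1}]=[a_p,b_q]$ with $p\le q$ in $S$, and the bridge must have no zero on the metal. Classifying paths by the slits that contain zeros gives $\sum_TP_T$ over the same sets. In both cases the simplified terms add up to $\sum_{T\subseteq S}c_T$, which proves Result 2.

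\subsection{Interference of order $N$}

\noindent\textbf{Result 3.} \emph{For $N\ge3$, $\ell\ge N^2$ and $|\theta|<\pi/2$,}
\begin{equation}
\Big|\Delta_N(\theta)-2\,\mathrm{Re}\sum_{j=1}^N\overline{\phi_j}\,\big(c_{[N]}+c_{[N]\setminus\{j\}}\big)\Big|\le\frac{6\cdot2^NCN^3}{\ell}\Big(\sum_{j=1}^N|\phi_j|+6CN\Big).
\label{main}
\end{equation}

To prove this, put $\Phi_S=\sum_{j\in S}\phi_j$ and write $I(\theta,S)=|\Phi_S|^2+2\,\mathrm{Re}\,\overline{\Phi_S}\chi_S+|\chi_S|^2$. For any set $Q$, the sum $\sum_{S\supseteq Q}(-1)^{N-|S|}$ is $1$ if $Q=[N]$ and $0$ otherwise. Hence $|\Phi_S|^2$ drops out of Eq.~(\ref{delta}), and $\overline{\phi_j}c_T$ survives only if $T\cup\{j\}=[N]$. By Eq.~(\ref{amp}), the rest is at most $\sum_S(12CN^3|\Phi_S|+36C^2N^4)/\ell$. Each slit belongs to $2^{N-1}$ sets $S$, and Eq.~(\ref{main}) follows.

From now on we restore $k$, keep the screen fixed and vary the wavelength.

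\medskip\noindent\textbf{Result 4.} \emph{For every $N\ge3$, every arrangement of the slits and both polarizations,}
\begin{equation}
0<\limsup_{\lambda\to0}\lambda^{-3/2}|\Sigma_N(0)|<\infty.
\label{sharp}
\end{equation}
\emph{Moreover, the wavelengths at which $\Delta_N(0)=0$ have no accumulation point in $(0,\infty)$.}
\medskip

At $\theta=0$ we have $\phi_j=kw_j-2i\nu$ and $I(0,[N])=k^2W^2[1+O(1/k)]$, where $W=\sum_jw_j$. Equation~(\ref{main}) becomes
\begin{equation}
\Sigma_N(0)=\frac{2\lambda^{3/2}}{\pi^2W^2}\Big[WF_{[N]}+\sum_{j=1}^Nw_jF_{[N]\setminus\{j\}}\Big]+O(\lambda^2),\qquad
F_T=\epsilon_TP_T\frac{\cos(k\Lambda_T-\pi/4)}{\sqrt{\Lambda_T}}.
\label{forward}
\end{equation}

Every $P_T$ is positive. Indeed, a bridge has positive probability of staying in any uniform neighborhood of a continuous path that vanishes at the end points. It suffices to take a path that changes sign inside each intermediate slit of $T$ and has no other interior zero.

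The sets $[N]\setminus\{1\}$ and $[N]\setminus\{N\}$ have the same sign $\epsilon_T$. Their lengths $\Lambda_T$ are strictly smaller than $\Lambda_{[N]}$, which is the length for every other term in Eq.~(\ref{forward}). These two terms can therefore cancel neither each other nor the rest. The bracket is a nonzero trigonometric sum in $k$, so it is bounded and has a positive mean square. This proves Eq.~(\ref{sharp}).

Up to powers of $k$ and constants, the operator in Eq.~(\ref{aperture}) is convolution with the Hankel function $H_0^{(1)}(k|x|)$, followed by $k^2+\partial_x^2$ if $\nu=1/2$. It depends analytically on $k>0$ and is always invertible. Hence $\Delta_N(0)$ is real-analytic on the whole half-line $k>0$, including the range $\ell<N^2$. By Eq.~(\ref{sharp}) it is not identically zero, so its zeros cannot accumulate there.

\section{Application to three-slit experiments}\label{three}

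Take three slits of width $w$ and center spacing $d>w$. Given the modulus of a bridge $B$ on $[0,\Lambda]$, the signs of its excursions are independent and symmetric. The probability of having no zero in $[s,t]$ is therefore~\cite{GODR17}
\begin{equation}
\mathbb E\,[\operatorname{sgn}B(s)\operatorname{sgn}B(t)]=\frac2\pi\arcsin\sqrt{\frac{s(\Lambda-t)}{t(\Lambda-s)}}.
\label{arcsine}
\end{equation}
This is the usual formula for the signs of two Gaussian variables, the square root being their correlation coefficient.

For $H$-polarization, Eq.~(\ref{arcsine}) gives $P_{123}=(2/\pi)\arccos(1-w/d)$, while $P_T=1$ for pairs. Thus
\begin{equation}
\Sigma_3^H(0)=\frac{2\lambda^{3/2}}{9\pi^2w}\left[\frac{2\cos(k(d-w)-\frac\pi4)}{\sqrt{d-w}}+\Big(1-\frac6\pi\arccos\frac{d-w}d\Big)\frac{\cos(k(2d-w)-\frac\pi4)}{\sqrt{2d-w}}\right]+O(\lambda^2).
\label{H3}
\end{equation}
The supremum of the modulus of a real trigonometric sum is at least $\pi/4$ times the amplitude of any one frequency, as one sees by multiplying by that cosine and averaging. Applied to the first term, this gives
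\begin{equation}
\limsup_{\lambda\to0}\frac{w\,d^{1/2}}{\lambda^{3/2}}\,|\Sigma_3^H(0)|>\frac1{9\pi}>0.035.
\label{violate}
\end{equation}
A conducting screen therefore exceeds the bound Eq.~(\ref{svs}) for every ratio $w/d$, at arbitrarily short wavelengths. If $w/d$ is irrational, Kronecker's theorem shows that the two amplitudes add in the upper limit. As $w/d\to0$ through such values, the left side of Eq.~(\ref{violate}) tends to $(4+\sqrt2)/(9\pi^2)\approx0.061$, twice the constant in Eq.~(\ref{svs}).

For $E$-polarization,
\begin{equation}
\Sigma_3^E(0)=-\frac{2\lambda^{3/2}}{9\pi^2w}\left[2P_{12}\frac{\cos(k(d+w)-\frac\pi4)}{\sqrt{d+w}}+(P_{13}+3P_{123})\frac{\cos(k(2d+w)-\frac\pi4)}{\sqrt{2d+w}}\right]+O(\lambda^2),
\label{E3}
\end{equation}
with
\begin{equation}
P_{12}=\frac2\pi\arcsin\frac wd,\qquad P_{13}=\frac2\pi\arcsin\frac w{2d},\qquad0<P_{123}\le\frac{w^2}{\pi d(d-w)}.
\label{PE}
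\end{equation}
To obtain the last bound, let $s_1,\ldots,s_4$ be the signs of a standard bridge on $[0,2d+w]$ at the times $w$, $d$, $d+w$ and $2d$. The excursion argument gives
\[
P_{123}=\mathbb E[s_1s_2s_3s_4]-\mathbb E[s_1s_4]=-2\,\mathbb E[s_1s_4;\,s_2\ne s_3].
\]
Given $B(d)=y$ and $B(d+w)=y'$, the signs $s_1$ and $s_4$ are independent. The variable $B(w)$ then has mean $yw/d$ and variance $w(d-w)/d$, so the mean of $s_1$ is at most $|y|\sqrt{2w/[\pi d(d-w)]}$ in modulus. The same holds for $s_4$ with $y'$. Finally, $|yy'|\le(y-y')^2/4$ when $yy'<0$, and $\mathbb E(y-y')^2\le w$. This proves the bound.

It follows that, as $w/d\to0$ through irrational values,
\begin{equation}
\limsup_{\lambda\to0}\Big(\frac d\lambda\Big)^{3/2}|\Sigma_3^E(0)|\longrightarrow\frac{8+\sqrt2}{9\pi^3}\approx0.034.
\label{Elimit}
\end{equation}
The slit width has dropped out. For this polarization, and for matter waves at a thin impenetrable screen, Eq.~(\ref{svs}) overestimates the forward term by a factor of order $d/w$.

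The experiment of Ref.~\onlinecite{SINH10} was simulated in Ref.~\onlinecite{RAED12} with $w=30\,\mu$m, $d=100\,\mu$m and $\lambda=405$ nm. For these values the two amplitudes in Eq.~(\ref{H3}) add up to $5.4\times10^{-5}$, and those in Eq.~(\ref{E3}) to less than $10^{-5}$. Equation~(\ref{svs}) gives $2.6\times10^{-5}$. In the normalization used for that simulation, $\kappa(0)\simeq\frac32\Sigma_3(0)$, the first number becomes $8\times10^{-5}$. This is of the size of the simulated value $\kappa(0)=4\times10^{-5}$.

The comparison is only indicative, for two reasons. The simulated device consists of two thick iron plates. Also, the constant in Eq.~(\ref{main}) is too crude to certify the leading term at $\ell\approx465$, although the series of Result 1 converges there with $\tau<0.08$.

\section{Thick absorbing plates}\label{thick}

Interference of every order is not an artifact of the thin conductor. Consider a device that is invariant along $y$ and has permittivity $1+V$, with $\mathrm{Im}\,V>0$. With all slits open its cross section is $\Omega_0$, and closing slit $j$ fills a further region $\Omega_j$ with the same material. The regions are bounded, disjoint and of positive area, and otherwise arbitrary. They can describe thick plates and separate blocking masks.

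Let $\Omega=\Omega_0\cup\bigcup_{j\notin S}\Omega_j$, and let the incident field be $\mathbf E_0=\mathbf e\,e^{ikz}$ with $\mathbf e=\hat{\mathbf x}$ or $\hat{\mathbf y}$. Maxwell's equations and the scattered intensity, up to a factor independent of $S$, are
\begin{equation}
\mathbf E=\mathbf E_0+V\mathcal G\,1_\Omega\mathbf E,\qquad
I(\theta,S)=\Big|V\,\Pi\int_\Omega e^{-ik\mathbf n\cdot\mathbf r}\,\mathbf E\,d^2r\Big|^2.
\label{LS}
\end{equation}
Here $\mathcal G$ is convolution with $\frac i4H_0^{(1)}(k|\mathbf r|)$ followed by $k^2+\nabla\nabla\cdot$, and $\Pi$ projects perpendicular to $\mathbf n=(\sin\theta,0,\cos\theta)$. The plate is finite, so the term $S=\emptyset$ in Eq.~(\ref{delta}) must be kept.

\medskip\noindent\textbf{Result 5.} \emph{For every such geometry, both polarizations, every $N\ge3$ and every $|\theta|<\pi/2$, the pairs $(k,V)$ with $\Delta_N(\theta)=0$ form a relatively closed set of measure zero in $\{k>0,\ \mathrm{Im}\,V>0\}$.}
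\medskip

On square-integrable fields in a bounded region, $\mathcal G$ is bounded, by the Calder\'on--Zygmund inequality. The series for the Hankel function gives $\mathcal G=\mathcal A(k)+\mathcal B(k)\log k$, with $\mathcal A$ and $\mathcal B$ entire. The kernel of $\mathcal B$ is
\begin{equation}
-\frac{k^2}{4\pi^2}\oint(1-\mathbf m\mathbf m^T)\,e^{ik\mathbf m\cdot(\mathbf r-\mathbf r')}\,d\mathbf m=-\frac{k^2}{4\pi}\,\mathrm{diag}(1,2,1)+O(k^4),
\label{B}
\end{equation}
where $\mathbf m$ runs over the unit circle in the $xz$-plane. For $k>0$ we have $\mathrm{Im}\,\mathcal G=-\frac\pi2\mathcal B\ge0$, and so $\mathrm{Im}(V^{-1}-\mathcal G)\le\mathrm{Im}\,V^{-1}<0$. By the Lax--Milgram lemma, $1-V\mathcal G$ is invertible on $L^2(\Omega)^3$. Hence $\Delta_N(\theta)$ is real-analytic on the connected parameter domain, and it suffices to show that it does not vanish identically.

For fixed $k$ and small $|V|$, the Born series expresses $I(\theta,S)$ as a convergent power series in $V$ and $\overline V$. The coefficient of $\overline VV^{N-1}$ contains $N$ factors $1_\Omega$. The alternating sum over $S$ keeps only the terms in which each of $\Omega_1,\ldots,\Omega_N$ occurs, and each then occurs exactly once. The coefficient of $\overline VV^{N-1}$ in $\Delta_N$ is thus $(-1)^NK(k)$, where
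\begin{equation}
K(k)=\sum_{(j_1,\ldots,j_N)}\overline{\mathbf u_{j_1}}\cdot\mathbf u_{j_2\ldots j_N},\qquad
\mathbf u_{j_1\ldots j_m}=\Pi\int e^{-ik\mathbf n\cdot\mathbf r}\,1_{\Omega_{j_1}}\mathcal G\,1_{\Omega_{j_2}}\cdots\mathcal G\,1_{\Omega_{j_m}}\mathbf E_0\,d^2r,
\end{equation}
and the sum runs over all permutations of $[N]$.

The factor $\overline{\mathbf u_{j_1}}$ extends from real $k$ to an entire function. So $K=\sum_{m=0}^{N-2}K_m(k)(\log k)^m$ with entire $K_m$. By Eq.~(\ref{B}), as $k\to0$,
\begin{equation}
K_{N-2}(k)=N!\,|\Pi\mathbf e|^2\,(-\beta k^2)^{N-2}\prod_{j=1}^N|\Omega_j|\;[1+O(k)],
\end{equation}
where $\beta=1/(4\pi)$ for $\mathbf e=\hat{\mathbf x}$ and $\beta=1/(2\pi)$ for $\mathbf e=\hat{\mathbf y}$. Since $\Pi\mathbf e\ne0$, the function $K_{N-2}$ is not identically zero.

Suppose that $K$ vanished for all $k>0$. Continuation around $k=0$ would give the polynomial $\sum_mK_m(k)Z^m$ the infinitely many roots $Z\in\log k+2\pi i\mathbb Z$, forcing $K_{N-2}=0$. Hence $K(k)\ne0$ for some $k>0$. At that $k$, $\Delta_N$ is a nonzero power series in $V$ and $\overline V$, which cannot vanish on a half-disk. This proves Result 5.

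\section{Discussion}

One might expect each additional slit visited by a path to cost a further power of the wavelength, so that high orders of interference would be negligible compared with the third. Result 4 shows that this is not so. A wave that runs along the screen meets each new edge at grazing incidence, and passage over the edge is the unitary operator $U$. Only excitation, reflection and radiation to the detector cost powers of $\lambda$. The intermediate slits supply a factor $P_T$, which may be small but does not depend on $\lambda$.

For the same reason, pairs of slits do not suffice even for the leading term of $\Delta_3$. The pair amplitudes for $H$-polarization are the doubly diffracted rays of Keller's theory~\cite{KELL62}, and $c_{123}=-P_{123}\,c_{13}$ is of the same order as they are. For $w/d=0.3$ one has $P_{123}\approx0.51$, enough to reverse the sign of the second term in Eq.~(\ref{H3}).

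These results do not contradict the calculation of Ref.~\onlinecite{SINH15} within its own model. They show that the leading term depends on the boundary condition, so that no single scalar formula can give the background in tests of Born's rule. Nor can that background be removed by going to a higher order in Eq.~(\ref{delta}). Unlike the higher-order interference due to several particles~\cite{PLEI20} or to nonlinear media~\cite{NAMD23}, it is present for a single particle in a linear theory.

The quantitative results are limited to a thin, perfectly reflecting screen at normal incidence. Result 5 covers thick absorbing plates, but gives neither the size of the effect nor the location of the exceptional parameters. Interferometers with separated beams~\cite{KAUT17} are not addressed here.

\section{Summary}

We have established the following.
\begin{enumerate}
\item For a thin conducting screen, the forward $N$-slit interference term is nonzero for every $N\ge3$, every arrangement of the slits and both polarizations, except at isolated wavelengths. For thick absorbing plates, the $N$-slit term is nonzero for almost all wavelengths and permittivities.
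\item For the thin screen, Eq.~(\ref{main}) gives $\Delta_N(\theta)$ with an explicit error bound. Relative to the central intensity, the forward term is of order $\lambda^{3/2}$ for every $N$, and this exponent is sharp.
\item For three slits with $\lambda\ll w\ll d$ and generic $w/d$, the forward term has the envelope $0.061\,\lambda^{3/2}/(wd^{1/2})$ for $H$-polarization and $0.034\,(\lambda/d)^{3/2}$ for $E$-polarization. The looped-path bound is too small by a factor of two in the first case and too large by a factor of order $d/w$ in the second.
\end{enumerate}

\end{document}
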